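\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\def\kk{{\Bbbk}}
\def\AA{{\mathbb A}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\TT{{\mathbb T}}
\def\Ga{{\mathbb G_{\mathrm a}}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\card}{card}
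\DeclareMathOperator{\chr}{char}

\begin{document}
\title[Borel subgroups in arbitrary dimension]
{Borel subgroups of the automorphism groups of affine toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arzhantsev and Zaidenberg showed that, in characteristic zero, the automorphism group of an affine toric surface has one or two conjugacy classes of Borel subgroups, and that these subgroups are maximal solvable. We determine the exact range of both statements among normal affine toric varieties of any dimension and characteristic. Apart from surfaces, tori and cylinders over tori, there are always infinitely many classes, and some Borel subgroups are not maximal solvable. This applies to $\AA^n$ for all $n\ge 3$ and answers a question of Cantat, Kraft, Regeta and van Santen. More generally, there are infinitely many classes for every affine variety with two non-equivalent $\Ga$-actions that share a non-constant invariant. Examples in every dimension $n\ge3$ show that the shared invariant is needed.
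\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
Throughout, $\kk$ is an algebraically closed field, of any characteristic unless stated otherwise, and $X$ is an irreducible affine variety over $\kk$ of dimension $n\ge1$. The maximal connected solvable subgroups of the ind-group $\Aut(X)$ are called its \emph{Borel subgroups}. In a connected affine algebraic group, the Borel subgroups are conjugate, self-normalizing and maximal among all solvable subgroups. One would like to know when $\Aut(X)$ behaves in the same way.

It does so for the affine plane, see \cite{BEE16} and \cite{FP18}; conjugacy in arbitrary characteristic is proved in \cite[Proposition~6.24]{CKRvS26}. Arzhantsev and Zaidenberg \cite[Theorem~1.1]{AZ25} treated, in characteristic zero, the toric surfaces
\[X_{d,e}=\Spec\kk[\,x^iy^j\mid i,j\ge0,\ ei+j\equiv0 \bmod d\,],
\qquad 1\le e\le d,\quad\gcd(d,e)=1.\]
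They found one conjugacy class of Borel subgroups if $e^2\equiv1\bmod d$ and two otherwise, and showed that all these subgroups are maximal solvable.

Less was known in higher dimension. For $n\ge3$ the group $\Aut(\AA^n)$ has at least two classes, see \cite[Corollary~1.5]{RUvS24} and \cite[Proposition~7.1]{CKRvS26}. Cantat, Kraft, Regeta and van Santen derived from Gupta's counterexamples to cancellation that it has infinitely many if $\chr\kk>0$ and $n\ge4$ \cite[Theorem~7.2]{CKRvS26}. They left open whether the number is finite in characteristic zero \cite[Section~1.5.1]{CKRvS26}. In that characteristic, Chitayat, Daigle and Regeta \cite{CDR26} put the Borel subgroups of $\Aut(X)$ in bijection with certain Lie algebras of locally nilpotent derivations, and announced a sequel on $\Aut(\AA^3)$.

Our main result covers all normal affine toric varieties. We write $\AA^1_*=\AA^1\setminus\{0\}$ and note that $X_{1,1}=\AA^2$.

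\begin{thm}\label{main}
Let $X$ be a normal affine toric variety of dimension $n$ with acting torus~$\TT$.
\begin{enumerate}
\item[$(a)$] If $X\simeq(\AA^1_*)^n$ or $X\simeq\AA^1\times(\AA^1_*)^{n-1}$, then the neutral component $\Aut(X)^0$ is the only Borel subgroup.
\item[$(b)$] If $X\simeq X_{d,e}$, then the Borel subgroups are the conjugates of the triangular subgroups $\cB^+$ and $\cB^-$. They form one class if $e^2\equiv1\bmod d$ and two classes otherwise. They are self-normalizing and maximal solvable in $\Aut(X)$.
\item[$(c)$] In all other cases, $\Aut(X)$ has at least $\card\kk$ conjugacy classes of Borel subgroups, and infinitely many conjugacy classes of maximal solvable subgroups. There are infinitely many pairwise non-conjugate Borel subgroups $\cB$ that have no open orbit and are normalized by an element of $\TT\setminus\cB$. Such a $\cB$ is not maximal solvable, even in $\Aut(X)^0$.
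\end{enumerate}
\end{thm}

In characteristic zero, the number of classes is therefore exactly $1$, $2$ or $\card\kk$, see Remark~\ref{rem:card}. Statement (a) is elementary. Statement (b) extends the theorem of Arzhantsev and Zaidenberg to every characteristic, including those that divide $d$. The principal novelty is (c), which contains the following special case.

\begin{cor}\label{cor:An}
For every $n\ge3$ and in every characteristic, $\Aut(\AA^n)$ has infinitely many conjugacy classes of Borel subgroups and of maximal solvable subgroups.
\end{cor}

The second assertion shows that Platonov's finiteness theorem for maximal solvable subgroups does not carry over to $\Aut(\AA^n)$. This was asked in the introduction of \cite{AZ25}; for $n=2$ see Remark~\ref{rem:plane}.

The count in (c) comes from a criterion that needs neither a torus action nor normality. The algebra of invariants of a non-trivial $\Ga$-action on $X$ will be called a \emph{ruling}, cf.\ Definition~\ref{def:ruling}. We say that two rulings are \emph{linked} if they are distinct and have a non-constant function in common.

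\begin{thm}\label{main-2}
If $X$ has a pair of linked rulings, then the rulings of $X$ form at least $\card\kk$ orbits under $\Aut(X)$, and $\Aut(X)$ has at least $\card\kk$ conjugacy classes of Borel subgroups.
\end{thm}

\begin{cor}\label{main-3}
Let $\chr\kk=0$. Suppose that $X$ is spherical and $n\ge3$, or that $X$ is homogeneous under an affine algebraic group and $n\ge4$. Then either $X$ is one of the two varieties in Theorem~\ref{main}$(a)$, or $\Aut(X)$ has exactly $\card\kk$ conjugacy classes of Borel subgroups.
\end{cor}

These results might suggest that, for $n\ge3$, finitely many classes occur only when $\Aut(X)^0$ is solvable. This is false, and ``linked'' cannot be replaced by ``distinct'' in Theorem~\ref{main-2}.

\begin{thm}\label{main-4}
Let $\chr\kk=0$. For every $n\ge3$ there is a normal affine variety $X$ of dimension $n$ with a non-trivial $\SL(2,\kk)$-action such that all Borel subgroups of $\Aut(X)$ are conjugate.
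\end{thm}

The paper is organized as follows. In Section~\ref{sec:prelim} we show that a solvable group containing all the $\Ga$-actions along a ruling preserves that ruling. The idea of telling Borel subgroups apart by such groups of actions appears in \cite[Section~7]{CKRvS26}. In Section~\ref{sec:linked} we construct rulings that degenerate along prescribed divisors, and deduce Theorem~\ref{main-2}. The construction moves a ruling by an automorphism with poles, a device familiar from Nagata's automorphism \cite{Nag72} and Bass's action \cite{Bas84}. Theorem~\ref{main} is proved in Section~\ref{sec:toric}, Corollary~\ref{main-3} in Section~\ref{sec:spherical}, and Theorem~\ref{main-4} in Section~\ref{sec:example}.

\section{Preliminaries on solvable subgroups and rulings}\label{sec:prelim}
We put $R=\kk[X]$ and identify $\Aut(X)$ with $\Aut_\kk(R)$ via $g\mapsto(g^{-1})^*$.

\subsection{Connected solvable subgroups}
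Connectedness refers to the ind-topology, and $G^0$ denotes the neutral component of a subgroup $G$. The closure of a connected solvable subgroup is connected and solvable, so Borel subgroups are closed. A closed connected subgroup is a union of irreducible algebraic subsets containing the identity \cite[Proposition~2.2.1]{FK18}. Hence the definitions of a Borel subgroup in \cite{AZ25} and \cite{CKRvS26} agree. The next theorem holds in every characteristic.

\begin{thm}[{\cite[Theorems~A and~D, Corollary~6.22]{CKRvS26}}]\label{thm:CKRvS}
Every connected solvable subgroup of $\Aut(X)$ lies in a Borel subgroup. Every Borel subgroup is the union of an increasing sequence of connected solvable affine algebraic subgroups.
\end{thm}

\begin{rem}\label{rem:card}
Let $\chr\kk=0$. By \cite[Theorem~D]{CDR26}, the Borel subgroups correspond bijectively to the maximal de Jonqui\`eres-like Lie algebras of derivations of $R$. Each of these is defined by a finite sequence of derivations. So $\Aut(X)$ has at most $\card\kk$ Borel subgroups.
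\end{rem}

\subsection{Rulings}
\begin{defi}\label{def:ruling}
A \emph{ruling} of $X$ is a subalgebra $A\subset R$ such that $A=R\cap\Frac A$ and $R_c=A_c[s]$ for some nonzero $c\in A$ and some $s\in R$ transcendental over $A$. We call $(c,s)$ a \emph{cylinder} of $A$. Two rulings are \emph{conjugate} if they lie in the same $\Aut(X)$-orbit. We let $\Stab(A)=\{g\in\Aut(X)\mid g(A)=A\}$.
\end{defi}

\begin{rems}\label{rem:ruling}
Let $(c,s)$ be a cylinder of $A$ and let $F=\Frac A$.

1. The degree in $s$ on $R\subset F[s]$ is denoted by $\deg_A$. The algebra $A$ consists of the elements of degree $\le0$. It is algebraically closed in $R$ and has transcendence degree $n-1$, so no ruling properly contains another.

2. The algebra $A_c\simeq R_c/(s)$ is finitely generated. We may replace $c$ by any nonzero multiple in $A$, and so assume that $\Spec A_c$ is smooth.

3. Since $R$ is finitely generated, for large $N$ the $F$-linear substitution $s\mapsto s+c^Nt$ defines a homomorphism $\varphi\colon R\to R[t]$. This is a $\Ga$-action with invariants $A$, and $\deg_t\varphi(r)=\deg_A r$. Setting $t=a$ with $a\in A$ gives an automorphism $\varphi_a$ of $R$. Conversely, the invariants of a non-trivial $\Ga$-action form a ruling \cite[Lemma~2.2]{CML05}.

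4. Let $U_A\subset\Stab(A)$ be generated by all the $\Ga$-actions with algebra of invariants $A$. This group is connected. It is commutative, because it acts on $F[s]$ by translations. Clearly $gU_Ag^{-1}=U_{g(A)}$.
\end{rems}

\subsection{Solvable subgroups containing $U_A$}
The following lemma is a ping-pong argument with degree functions. For related results on root subgroups of toric varieties, see \cite{AZ22}.

\begin{lem}\label{lem:free}
If $A\ne A'$ are rulings, then $\langle U_A,U_{A'}\rangle$ contains a free product of two copies of $(\kk,+)$. In particular, it is not solvable.
\end{lem}
\begin{proof}
Let $\varphi,\varphi'$ be actions as in Remark~\ref{rem:ruling}.3. Choose $f\in A\setminus A'$ and $f'\in A'\setminus A$, and include them in a system $x_1,\dots,x_r$ of nonzero generators of $R$. Choose $L\ge1$ such that all $\varphi(x_i)$ and $\varphi'(x_i)$ have degree $\le L$ in $t$, and their coefficients are polynomials of degree $\le L$ in $x_1,\dots,x_r$. Fix $q>L(L+1)$ and consider the one-parameter groups
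\[u_\lambda=\varphi_{\lambda f^q}\in U_A,\qquad
u'_\lambda=\varphi'_{\lambda f'^q}\in U_{A'},\qquad\lambda\in\kk.\]

Let $\delta$ be a function of the form $\deg_A\circ g$ or $\deg_{A'}\circ g$ with $g\in\Aut(X)$. It is non-negative on $R\setminus\{0\}$. Put $|\delta|=\max_i\delta(x_i)>0$. We claim that, for $\lambda\neq0$ and $\delta'=\delta\circ u_\lambda$,
\begin{equation}\label{eq:pp}
\delta(f)\ge\frac{|\delta|}{L+1}\quad\Longrightarrow\quad
\delta'(f')\ge\frac{|\delta'|}{L+1}\quad\text{and}\quad|\delta'|>|\delta|.
\end{equation}
Indeed, $m:=q\delta(f)>L|\delta|$. Write $u_\lambda(x_i)=\sum_jb_{ij}(\lambda f^q)^j$, where $b_{ij}$ are the coefficients of $\varphi(x_i)$. If $b_{ij}\ne0$, then the $j$th term has $\delta$-degree in $[jm,(j+1)m)$. The last term thus dominates, and
\[m\deg_Ax_i\le\delta'(x_i)<m(\deg_Ax_i+1).\]
Hence $|\delta'|<(L+1)m$ and $\delta'(f')\ge m>|\delta|$, which gives \eqref{eq:pp}. The same holds for $u'_\lambda$, with $f$ and $f'$ exchanged.

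Let $w$ be a nonempty alternating word in non-trivial elements $u_\lambda$ and $u'_\mu$. By symmetry we may suppose that its leftmost letter is some $u_\lambda$. The function $\delta=\deg_{A'}$ satisfies $\delta(f)\ge1$ and $|\delta|\le L$. Applying \eqref{eq:pp} and its counterpart letter by letter, we get $|\delta\circ w|>|\delta|$. So $w\neq1$.
\end{proof}

\begin{cor}\label{cor:stab}
Let $H\subset\Aut(X)$ be a solvable subgroup containing $U_A$. Then $H$ and its normalizer lie in $\Stab(A)$. If $H$ is conjugate to a subgroup containing $U_{A'}$, then $A$ and $A'$ are conjugate.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:free}, $A$ is the only ruling with $U_A\subset H$.
\end{proof}

\section{Linked rulings and non-conjugate Borel subgroups}\label{sec:linked}
\subsection{Critical divisors}
\begin{defi}
Let $A$ be a ruling, $F=\Frac A$, and let $E\subset X$ be a prime divisor that meets the smooth locus. We say that $E$ is \emph{critical} for $A$ if the valuation ring $\cO_{X,E}\cap F$ is different from $F$ and its residue field is not algebraically closed in $\kk(E)$.
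\end{defi}

An automorphism $g$ sends the critical divisors of $A$ to those of $g(A)$. The model to keep in mind is the ruling $\kk[z,\,h(z)x+y^2]$ of $\AA^3$. Over a root $\lambda$ of $h$ its parabolas break into pairs of lines, and the plane $z=\lambda$ is critical.

\begin{lem}\label{lem:finite}
A ruling has finitely many critical divisors.
\end{lem}
\begin{proof}
Take a cylinder $(c,s)$ with $Y=\Spec A_c$ smooth, and let $E$ meet $X_c=Y\times\AA^1$. If $E$ dominates $Y$, then $F\subset\cO_{X,E}$. Otherwise $E\cap X_c=E'\times\AA^1$ for a prime divisor $E'\subset Y$, so that $\cO_{X,E}\cap F=\cO_{Y,E'}$ and $\kk(E)=\kk(E')(s)$. In neither case is $E$ critical. Thus all critical divisors lie in $\{c=0\}$.
\end{proof}

The next proposition is the key step. The group $\Theta$ in it will be trivial until Section~\ref{ss:higher}.

\begin{prop}\label{prop:key}
Let $A_1\ne A_2$ be rulings and let $(c_0,s)$ be a cylinder of $A_2$. There is a nonzero $c\in A_2$ with the following property. Let $h\in A_1\cap A_2$ be a non-constant function such that no irreducible component of $\{h=0\}$ lies in $\{c=0\}$. Let $\Theta\subset\Aut(X)$ be a finite group that preserves $A_1$ and $A_2$ and fixes $h$ and $s$. Then there is a $\Theta$-stable ruling $A$ containing $h$ such that
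\begin{enumerate}
\item[$(a)$] $A_h=g((A_1)_h)$ for an automorphism $g$ of $R_h$ that is the identity on $A_2$;
\item[$(b)$] every irreducible component of $\{h=0\}$ is critical for $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $F_i=\Frac A_i$. Choose $r\in A_1\setminus A_2$ and write
\[r=r_0+r_1s+\dots+r_ds^d,\qquad r_j\in(A_2)_{c_0},\quad r_d\ne0,\quad d\ge1.\]
Let $c\in A_2$ be a nonzero multiple of $c_0$ such that $Y=\Spec(A_2)_c$ is smooth and $r_d$ is invertible on $Y$. Given $h$ and $\Theta$, we replace $c$ by $\prod_{\theta\in\Theta}\theta(c)$. This preserves the hypothesis on $h$, since $\Theta$ permutes the components of $\{h=0\}$. Now $\Theta$ acts on $Y$. Take $N$ as in Remark~\ref{rem:ruling}.3 for the cylinder $(c,s)$.

For $a\in c^NA_2^\Theta$, the $F_2$-automorphism
\[g\colon s\mapsto s+a/h\]
of $\kk(X)$ preserves $R_h$ and commutes with $\Theta$. Put $A=R\cap g(F_1)$. This algebra is $\Theta$-stable, contains $h$, and satisfies (a). If $(c_1,s_1)$ is a cylinder of $A_1$, then $(h^jg(c_1),h^jg(s_1))$ is a cylinder of $A$ for large $j$. So $A$ is a ruling with fraction field $g(F_1)$. It remains to choose $a$ so that (b) holds.

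\smallskip
\noindent\emph{Step 1: a limit of the ruling $A_1$.}
Let $Z=\Spec(A_2)_c[z]\simeq Y\times\AA^1$, where $z=hs$. Its function field is $\kk(X)$. Fix a component $E$ of $\{h=0\}$ in $X$. Then $E\cap X_c=E'\times\AA^1$ for a prime divisor $E'\subset Y$. Let $\nu$ be the valuation of the prime divisor $\tilde E=E'\times\AA^1$ of $Z$.

The restriction $\nu|_{F_1}$ is non-trivial, because $\nu(h)>0$. So its residue field has transcendence degree at most $n-2$. Equality holds, since $\dim\tilde E=n-1$ and $\kk(X)$ has transcendence degree one over $F_1$. By Zariski's lemma \cite[Lemma~2.45]{KM98}, such a valuation is divisorial: its ring is $\cO_{Y_1,W}$ for a prime divisor $W$ on a normal variety $Y_1$ with function field $F_1$. The rational map $\pi\colon Z\dashrightarrow Y_1$ then sends $\tilde E$ dominantly to $W$.

The function $\psi=h^dr=\sum_jr_jh^{d-j}z^j$ belongs to $F_1$, is regular on $Z$, and restricts to $r_dz^d$ on $\tilde E$. In particular, $\psi\in\cO_{Y_1,W}$. Choose a dense open subset $\Omega\subset\tilde E$ such that
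\begin{itemize}
\item the rational map $\pi$ of $Z$ is defined at every point of $\Omega$;
\item $\pi(\Omega)$ consists of smooth points of $W$ at which $\psi$ is regular;
\item the nonempty fibers of $\pi|_\Omega$ have pure dimension one.
\end{itemize}
Let $C$ be an irreducible component of a nonempty fiber. The function $r_dz^d$ is constant on $C$, but is not constant on any line $\{y\}\times\AA^1$. So $C$ has infinite image in $E'$.

\smallskip
\noindent\emph{Step 2: the choice of $a$.}
Pick three points $P_i=(y_i,z_i)$ of $C$ lying on no other component of the fiber. We do this for every component $E$, in such a way that all the points $y_i$ obtained lie in pairwise distinct $\Theta$-orbits of $Y$.

The algebra $A_2$ separates the points of $Y$. Hence it contains a function equal to $1$ on any one of these orbits and to $0$ on the others. The product of its $\Theta$-translates is invariant and has the same values there. As $c$ does not vanish on $Y$, we can find $a\in c^NA_2^\Theta$ such that, for every $E$,
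\[a(y_1)=z_1,\qquad a(y_2)=z_2,\qquad a(y_3)\ne z_3.\]

\smallskip
\noindent\emph{Step 3: $E$ is critical.}
Let $\Gamma\subset\tilde E$ be the graph $z=a(y)$ over $E'$. It contains $P_1$ and $P_2$, and it does not contain $C$. So $P_1$ and $P_2$ are isolated points of one fiber of $\pi\colon\Gamma\cap\Omega\to W$. Since $\dim\Gamma=\dim W$, this morphism is dominant and generically finite. It is not birational: otherwise, by Zariski's Main Theorem, its quasi-finite locus would embed in the smooth locus of $W$. Therefore
\begin{equation}\label{eq:degree}
1<[\kk(\Gamma):\kk(W)]<\infty.
\end{equation}
The morphism $X_c\to Z$, $(y,s)\mapsto(y,h(y)s+a(y))$, induces $g$ on function fields and maps $E\cap X_c$ onto $\Gamma$. Composing with $\pi$, we see that $\cO_{X,E}$ dominates $g(\cO_{Y_1,W})$. The latter is a valuation ring of $g(F_1)=\Frac A$, so it equals $\cO_{X,E}\cap\Frac A$. The extension of residue fields factors as $\kk(W)\subset\kk(\Gamma)\subset\kk(E)$. By \eqref{eq:degree}, $E$ is critical.
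\end{proof}

\subsection{Counting conjugacy classes}
\begin{proof}[Proof of Theorem~\ref{main-2}]
By Theorem~\ref{thm:CKRvS}, each $U_A$ lies in a Borel subgroup. In view of Corollary~\ref{cor:stab}, it suffices to prove the assertion about rulings.

Let $A_1\neq A_2$ be rulings containing a non-constant function $f$, and let $c$ be as in Proposition~\ref{prop:key}. For $\lambda$ in a cofinite subset $\Lambda\subset\kk$, the fiber $\{f=\lambda\}$ is nonempty and has no component in $\{c=0\}$. Applying the proposition to $h=\prod_{j=1}^m(f-\lambda_j)$, with distinct $\lambda_j\in\Lambda$, we get a ruling with at least $m$ critical divisors. By Lemma~\ref{lem:finite}, there are infinitely many conjugacy classes of rulings. This settles the case of a countable field.

Let $\kk$ be uncountable. Fix $\lambda_1\ne\lambda_2$ in $\Lambda$. For every other $\lambda\in\Lambda$, let $A(\lambda)$ be a ruling obtained from $h=(f-\lambda_1)(f-\lambda_2)(f-\lambda)$. It is enough to show that a given ruling $A$ is conjugate to $A(\lambda)$ for only countably many $\lambda$.

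Let $X'$ be the smooth locus of $X$ with the critical divisors of $A$ removed. The group $\cO(X')^*/\kk^*$ is finitely generated \cite{Ros57}; fix a countable set of representatives. If $\gamma(A(\lambda))=A$, then $\gamma(f)$ omits the values $\lambda_1,\lambda_2,\lambda$ on $X'$. Hence $\gamma(f)-\lambda_1=\alpha u$ for some $\alpha\in\kk^*$ and some non-constant representative $u$. It follows that $(\lambda-\lambda_1)/(\lambda_2-\lambda_1)$ is a ratio of two values omitted by $u$. Each non-constant $u$ omits only finitely many values, and the claim follows.
\end{proof}

\section{Affine toric varieties and Borel subgroups}\label{sec:toric}
\subsection{Generalities}\label{ss:gen}
Let $R=\kk[\sigma^\vee\cap M]$, where $M$ is the character lattice of $\TT$ and $\sigma$ is a strongly convex rational cone, see \cite{CLS11}. The units of $R$ are scalar multiples of monomials. Each ray $\rho$ of $\sigma$ gives a $\TT$-stable ruling
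\[A_\rho=\kk[\rho^\perp\cap\sigma^\vee\cap M].\]
As a cylinder one can take a monomial $c$ from the relative interior of the facet $\rho^\perp\cap\sigma^\vee$, and a monomial $s\in R$ whose exponent takes the value $1$ on the primitive vector of $\rho$.

The three cases of Theorem~\ref{main} correspond to the following: $\sigma$ has at most one ray; $n=2$ and $\sigma$ has two rays; $n\ge3$ and $\sigma$ has at least two rays.

\begin{proof}[Proof of Theorem~\ref{main}$(a)$]
An irreducible algebraic family of automorphisms moves a given unit inside a finite-dimensional subspace of $R$. Such a subspace contains finitely many monomials, so the unit stays on one line. Consequently $\Aut(X)^0$ multiplies every unit by a scalar, that is, it acts on the torus factor of $X$ by translations. The kernel of this action is trivial, or acts by affine maps on the generic fiber $\AA^1$. Thus $\Aut(X)^0$ is solvable.
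\end{proof}

\subsection{Surfaces in arbitrary characteristic}
As in \cite{AZ13} and \cite{AZ25}, we lift automorphisms to the plane and let them act on a tree. Theorem~\ref{thm:CKRvS} replaces the study of elements with unbounded fixed subtree carried out in \cite{AZ25}.

\begin{nota}
Let $X=X_{d,e}$. Grade $S=\kk[x,y]$ by $\ZZ/d\ZZ$, giving $x$ weight $e$ and $y$ weight $1$, so that $R=S_0$. Let $\cN\subset\Aut(\AA^2)$ be the group of automorphisms that permute the components $S_i$. Let $J^+$ be the group of all automorphisms
\[x\mapsto\alpha x+p(y),\qquad y\mapsto\beta y+\gamma,\]
and put $J^-=\tau J^+\tau$, where $\tau$ exchanges $x$ and $y$. The \emph{triangular subgroup} $\cB^\pm$ is the image of $\cN\cap J^\pm$ in $\Aut(X)$. The subgroup $\cN\cap J^+$ is defined in $J^+$ by the linear conditions $p\in S_e$, $\gamma\in S_1$, and similarly for $J^-$. So $\cB^\pm$ is connected and solvable.
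\end{nota}

We use the Jung--van der Kulk theorem \cite{vdK53}, \cite{Nag72} in two forms. First, $\Aut(\AA^2)$ is the amalgam of $\Aff(\AA^2)$ and $J^+$ over their intersection, and subsets of bounded degree have bounded length. Second, if $(P,Q)$ is a non-affine automorphism, then the leading form of one of $P,Q$ is a scalar multiple of a power of the leading form of the other.

\begin{lem}\label{lem:lift}
The restriction map $\cN\to\Aut(X)$ is surjective. The group $\cN$ is generated by its intersections with $J^+$, $J^-$ and $\Aff(\AA^2)$.
\end{lem}
\begin{proof}
The algebra $S$ is the Cox ring of $X$. In particular, each effective Weil divisor on $X$ is defined by an element of some $S_i$, unique up to a scalar. Given $g\in\Aut(X)$, let $P$ and $Q$ define the images under $g$ of the divisors defined by $x$ and $y$. If $x^iy^j\in R$, then $P^iQ^j$ and $g(x^iy^j)$ define the same divisor, so they differ by a scalar. These scalars give a character of a sublattice of $\ZZ^2$, which extends to $\ZZ^2$. After rescaling $P$ and $Q$, the endomorphism $\tilde g\colon(x,y)\mapsto(P,Q)$ extends $g$.

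The composite of $\tilde g$ with such an extension of $g^{-1}$ fixes $x^d$ and $y^d$, hence is diagonal. So $\tilde g$ is an automorphism. Two monomials of equal weight are brought into $R$ by multiplication with a common third monomial, and so their images have equal weight. Thus $\tilde g\in\cN$.

Let $(P,Q)\in\cN$ be non-affine. Suppose, say, that $P$ and $\lambda Q^m$ have the same leading form. Then they have the same weight, and therefore so do $x$ and $y^m$. The map $x\mapsto x-\lambda y^m$, $y\mapsto y$ thus belongs to $\cN\cap J^+$. Composing with it lowers $\deg P+\deg Q$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(b)$]
Consider the rulings $A^+=\kk[y^d]$ and $A^-=\kk[x^d]$. An element of $\cN$ that preserves $A^+$ preserves its algebraic closure $\kk[y]$ in $S$, and so belongs to $J^+$. Hence $\cB^+=\Stab(A^+)$, and likewise $\cB^-=\Stab(A^-)$. By Corollary~\ref{cor:stab}, both groups are maximal solvable and self-normalizing. Being connected, they are Borel subgroups.

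By the same corollary, they are conjugate if and only if some element of $\cN$ sends $\kk[y]$ to $\kk[x]$. Such an element has the form $x\mapsto\alpha y+p(x)$, $y\mapsto\beta x+\gamma$. It induces an automorphism of $\ZZ/d\ZZ$ that exchanges $1$ and $e$, whence $e^2\equiv1\bmod d$. Conversely, this congruence gives $\tau\in\cN$.

Now let $\cB=\bigcup_iB_i$ be any Borel subgroup, written as in Theorem~\ref{thm:CKRvS}. Let $\tilde\cB$ and $\tilde B_i$ be the preimages in $\cN$, and let $T$ be the Bass--Serre tree of $\Aut(\AA^2)$.

\smallskip
\noindent{\bf Claim.} \emph{$\tilde\cB$ fixes a vertex of $T$.}
\smallskip

The $B_i$-orbits of $x^d$ and $y^d$ span finite-dimensional spaces. So $\tilde B_i$ has bounded degree, hence bounded length, and it fixes a vertex by \cite[Chapter~I, Theorem~8]{Ser03}. This proves the claim if the sequence $B_i$ is stationary. Otherwise $\dim B_i\to\infty$. An edge stabilizer is an algebraic group of dimension $5$, and those of its elements that preserve $R$ form a closed subgroup acting algebraically on $X$. So $\tilde B_i$ fixes no edge once $\dim B_i>5$. Its fixed vertex is then unique, and therefore independent of $i$. This proves the claim.

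\smallskip
The vertices $v_+,v_0,v_-$ with stabilizers $J^+,\Aff(\AA^2),J^-$ form a path. By Lemma~\ref{lem:lift}, the union of the $\cN$-translates of this path is connected, so it is an $\cN$-stable subtree. The group $\tilde\cB$ fixes the vertex of this subtree nearest to a given fixed vertex. After conjugation in $\cN$, it therefore lies in $J^+$, $J^-$ or $\Aff(\AA^2)$.

In the first two cases $\cB=\cB^\pm$ by maximality. The neutral component of $\cN\cap\Aff(\AA^2)$ is $\Aff(\AA^2)$ if $d=1$, is $\GL(2,\kk)$ if $d>1=e$, and is the diagonal torus otherwise. Each of these algebraic groups has a Borel subgroup inside $J^+$. So in the third case Borel's theorem conjugates $\cB$ into $\cB^+$, and we conclude by maximality again.
\end{proof}

\subsection{Dimension at least three}\label{ss:higher}
Let $n\ge3$ and let $\sigma$ have at least two rays. Choose a two-dimensional face $\omega$ of $\sigma$, with rays $\rho_1$ and $\rho_2$, and put $A_i=A_{\rho_i}$. The algebra
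\[A_1\cap A_2=\kk[\omega^\perp\cap\sigma^\vee\cap M]\]
has dimension $n-2\ge1$, so \emph{$A_1$ and $A_2$ are linked}. Let $K$ be its fraction field. Since $\rho_1^\perp\cap\omega^\vee\cap M\simeq(\omega^\perp\cap M)\oplus\ZZ_{\ge0}$, the algebra $K\cdot A_1$ is a polynomial ring in one variable over $K$.

The proof of Theorem~\ref{main}(c) requires one more lemma.

\begin{lem}\label{lem:three}
Let $f\in R$ be a non-constant monomial. If $\gamma\in\Aut(X)$ preserves each component of $\{f=\mu\}$ for three distinct values $\mu\in\kk^*$, then $\gamma(f)=f$.
\end{lem}
\begin{proof}
For each of these values, $\gamma(f)-\mu$ and $f-\mu$ have the same divisor. By normality, $\gamma(f)-\mu=u_\mu(f-\mu)$, where $u_\mu$ is a nonzero scalar multiple of a monomial. Choose $\mu$ different from the constant term $\beta$ of $\gamma(f)$. One of the two terms of $u_\mu(f-\mu)$ is then constant, so $\gamma(f)=\alpha f^{\pm1}+\beta$. Evaluating at points of $\TT$ where $f=\mu$, we get $\alpha\mu^{\pm1}+\beta=\mu$ for all three values. This excludes the exponent $-1$, and gives $\alpha=1$, $\beta=0$.
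\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}$(c)$]
Theorem~\ref{main-2} gives at least $\card\kk$ classes of Borel subgroups. We turn to the remaining assertions.

Let $f_1,\dots,f_k$ be non-constant monomials generating $A_1\cap A_2$, and take a cylinder of $A_2$ in which $s$ is a monomial. The exponents of $s$ and $f_1$ are linearly independent in $M$. They remain so modulo a large prime $\ell\ge3$ with $\ell\ne\chr\kk$. Hence there is $\theta\in\TT$ of order $\ell$ such that $\theta(s)=s$ and $\theta(f_1)\neq f_1$. Given $m\ge1$, we apply Proposition~\ref{prop:key} with $\Theta=\langle\theta\rangle$ and
\[h=\prod_{i=1}^k\prod_{j=1}^m(f_i^\ell-\lambda_j),\]
where $\lambda_1,\dots,\lambda_m\in\kk^*$ are general. We get a ruling $A$ with at least $m$ critical divisors, and $\theta$ belongs to $G:=\Stab(A)$. As $h\in K$, part (a) of that proposition shows that $K\cdot A=g(K\cdot A_1)=K[w]$ for some $w$.

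Let $G_1\subset G$ be the kernel of the action on the finite set of critical divisors. It is a closed normal subgroup of finite index in $G$, so $G^0\subset G_1$. Applying Lemma~\ref{lem:three} to the $\ell$th roots of $\lambda_1$, we find that $G_1$ fixes every $f_i$. It therefore fixes $K$ pointwise and acts on $K[w]$ by affine maps. The kernel of this action acts faithfully by affine maps on $\Frac(A)\cdot R$, a polynomial ring in one variable over $\Frac A$. Thus \emph{$G_1$ is solvable}.

The group $\cB=G^0$ is connected and solvable, and it contains $U_A$. By Corollary~\ref{cor:stab}, a connected solvable group containing $\cB$ lies in $G$, hence in $\cB$. So $\cB$ is a Borel subgroup. It fixes $f_1$, so it has no open orbit and does not contain $\theta$. On the other hand, $\theta\in G$ normalizes $\cB$. Hence $\langle\cB,\theta\rangle$ is a strictly larger solvable subgroup of $\Aut(X)^0$.

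Among the finitely many solvable groups between $G_1$ and $G$, choose a maximal one, $H$. By Corollary~\ref{cor:stab}, $H$ is maximal solvable in $\Aut(X)$. By the same corollary, the conjugacy class of either $\cB$ or $H$ determines that of $A$, and with it the number of critical divisors. Since $m$ is arbitrary, we obtain infinitely many classes of each kind.
\end{proof}

\begin{rem}\label{rem:plane}
In characteristic zero, $\Aut(\AA^2)$ also has infinitely many classes of maximal solvable subgroups. By \cite[Section~6]{AZ25}, every loxodromic element $g$ lies in a virtually cyclic maximal solvable subgroup $H(g)$. For a prime $p$ take $g_p=(y,x+y^p)$, so that $\deg g_p^{\,j}=p^{|j|}$. If $H(g_p)$ and $H(g_q)$ are conjugate, then so are some non-trivial powers of $g_p$ and $g_q$. Conjugation preserves the exponential growth rate of degrees, and so $p=q$.
\end{rem}

\section{Spherical and homogeneous varieties}\label{sec:spherical}
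From now on $\chr\kk=0$ and $n\ge3$. The rulings are then the kernels of the nonzero locally nilpotent derivations of $R$; see \cite{Fre17} for the standard facts used below.

\begin{lem}\label{lem:unip}
Suppose that $X$ has no linked rulings.
\begin{enumerate}
\item[$(a)$] If $U\subset\Aut(X)$ is a non-trivial unipotent algebraic subgroup, then $R^U$ is a ruling. Consequently $R^{U'}=R^U$ for every non-trivial closed subgroup $U'\subset U$.
\item[$(b)$] If $L\subset\Aut(X)$ is the image of a non-trivial $\SL(2,\kk)$-action, then $R^L=\kk$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) For a unipotent group, the transcendence degree of the algebra of invariants is the codimension of a general orbit. Suppose that the general $U$-orbit has dimension $\ge2$. Along a subnormal series with quotients $\Ga$, this dimension changes by at most one at each step. So some closed subgroup $U_2$ has general orbits of dimension $2$. The algebra $R^{U_2}$ has transcendence degree $n-2>0$, and it is the intersection of the rulings of the one-parameter subgroups of $U_2$. Two of these rulings are then linked, a contradiction. Thus $R^U$ has transcendence degree $n-1$. It is algebraically closed in $R$ and contained in a ruling, so it is a ruling.

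(b) The non-trivial $L$-orbits in an affine variety have dimension $\ge2$. Hence two opposite root subgroups of $L$ have distinct rulings. Both contain $R^L$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main-3}]
By Theorem~\ref{main-2}, Remark~\ref{rem:card} and the first paragraph of Section~\ref{ss:higher}, it suffices to show that $X$ is toric if it has no linked rulings. Let $G\subset\Aut(X)$ be the connected algebraic group in question. A spherical variety for a torus is toric. A homogeneous space of a connected solvable group is a product of copies of $\AA^1$ and $\AA^1_*$ \cite{Ros63}, hence toric as well.

So assume that $G$ is not solvable; we derive a contradiction. Let $U$ be the unipotent radical of a Borel subgroup of $G$. Let $P$ be a parabolic subgroup of semisimple rank one containing this Borel subgroup, and let $L$ be the derived group of a Levi subgroup of $P$. By Lemma~\ref{lem:unip}, we have $R^L=\kk$ and $A:=R^U=R^{U\cap L}=\ker\partial$, where $\partial$ generates the Lie algebra of $U\cap L$.

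Suppose that $X$ is spherical. Then $\Spec A$ is a normal affine toric variety of dimension $n-1\ge2$, whose monomials are the highest weight vectors of $R$. It is not a torus, because units are $L$-invariant. By Section~\ref{ss:gen}, some nonzero locally nilpotent derivation $\delta$ of $A$ kills a non-constant monomial $c$. Since $R^L=\kk$, the function $c$ is a highest weight vector of a non-trivial simple $L$-module. So $c=\partial s$ for some $s\in R$, and $R_c=A_c[s]$. Extend $\delta$ to $R_c$ by $\delta s=0$. For large $N$, the derivation $c^N\delta$ preserves $R$ and is locally nilpotent. Its kernel differs from $A$ and contains $c$, so it is linked with $A$, a contradiction.

Suppose that $X$ is homogeneous. If the unipotent radical of $P$ is non-trivial, then its algebra of invariants is $A$, and $A$ is $L$-stable. Then all the $L$-conjugates of $U\cap L$ act trivially on $A$, contrary to $R^L=\kk$. So $P$ is reductive, which forces $P=G$, and $L$ is normal in $G$. As $R^L=\kk$, there is a unique closed $L$-orbit. It is $G$-stable, hence equal to $X$. This contradicts $n\ge4$.
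\end{proof}

\section{Varieties with a single class of Borel subgroups}\label{sec:example}
Here we prove Theorem~\ref{main-4}. The varieties below resemble Liendo's non-rational varieties with trivial Makar-Limanov invariant \cite{Lie10}. We choose the defining divisor of such small degree that automorphisms with poles produce no new rulings.

\begin{nota}
Let $V$ be a product of $n-2$ smooth projective curves of genus $\ge2$, and let $K=\kk(V)$. Then $V$ contains no rational curve and $\Aut_\kk(K)$ is finite. Fix a projective embedding of $V$, two reduced hyperplane sections $H_1,H_2$ without common components, and an integer $N>\deg V$. The $\QQ$-divisor
\[D=\sum_ZD_Z\,Z=\frac1NH_1-\frac1{N+1}H_2\]
is ample, and $\deg D<1/(N+1)$. For each prime divisor $Z\subset V$, define a valuation on $K[x,y]$ by
\[v_Z\Bigl(\sum\phi_{ij}x^iy^j\Bigr)=\min_{i,j}\bigl(\ord_Z\phi_{ij}+(i+j)D_Z\bigr).\]
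Put $X=\Spec R$, where
\[R=\{r\in K[x,y]\mid v_Z(r)\ge0\ \text{for all }Z\}
=\bigoplus_{i,j\ge0}H^0\bigl(V,\lfloor(i+j)D\rfloor\bigr)\,x^iy^j.\]
\end{nota}

The algebra $R$ is normal. It is finitely generated, being the Segre product of $\kk[x,y]$ and the section ring of $D$. The algebra $K\cdot R$ contains all monomials in $x,y$ of large degree, so its normalization is $K[x,y]$ and $\dim X=n$. The group $\GL(2,\kk)$ acts on $R$ by linear substitutions in $x$ and $y$. In particular, $R\cap K[x]$ and $R\cap K[y]$ are conjugate rulings.

\begin{prop}\label{prop:one}
The fraction field of every ruling of $X$ contains $K$, and all rulings of $X$ are conjugate.
\end{prop}
\begin{proof}
Let $A$ be a ruling. As $V$ has no rational curves, the rational map $X\dashrightarrow V$ is constant on the general line of a cylinder of $A$. So $K\subset\Frac A$. A locally nilpotent derivation with kernel $A$ therefore extends to a locally nilpotent $K$-derivation of $K\cdot R$, and of its normalization $K[x,y]$. By Rentschler's theorem \cite{Ren68}, $A=R\cap K[p]$ for a coordinate $p$ of $K[x,y]$.

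Choose $A$ in its conjugacy class so that $\deg_xp+\deg_yp$ is minimal. Exchanging $x$ and $y$ if necessary, we may assume that $a:=\deg_xp\le\deg_yp$. We must show that $a=0$.

Suppose that $a>0$. By the well-known description of the Newton polygon of a coordinate (see \cite[Chapter~4]{Fre17}), $\deg_yp=ma$ for an integer $m\ge1$, and the leading form of $p$ for the weights $(m,1)$ is a $K^*$-multiple of $(x+\beta y^m)^a$, with $\beta\in K^*$. Take a non-constant $r\in A$. Since $R\cap K=\kk$, it is a polynomial in $p$ of positive degree. Its leading form is thus $\phi\,(x+\beta y^m)^j$ with $\phi\in K^*$ and $j\ge1$, and this form belongs to $R$. Setting
\[\varepsilon_Z=\max\{0,\ v_Z(x)-v_Z(\beta y^m)\},\]
we obtain $\ord_Z\phi+j(D_Z-\varepsilon_Z)\ge0$ for all $Z$. Multiply by $\deg Z$ and sum over $Z$. A principal divisor has degree zero, so
\[\sum_Z\varepsilon_Z\deg Z\le\deg D<\frac1{N+1}.\]
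But $\varepsilon_Z\in\ZZ+\ZZ D_Z$, so every nonzero $\varepsilon_Z$ is at least $1/(N+1)$. Hence all $\varepsilon_Z$ vanish.

It follows that the substitutions $x\mapsto x\pm\beta y^m$, $y\mapsto y$ do not decrease any $v_Z$. They are therefore mutually inverse automorphisms of $R$. The one with the minus sign turns the leading form of $p$ into a multiple of $x^a$. So it keeps $\deg_xp$ and lowers $\deg_yp$, contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-4}]
Let $A_0=R\cap K[y]$. By Proposition~\ref{prop:one} and the equality $K(x)\cap K(y)=K$, the field $K$ is the intersection of the fraction fields of all rulings. So it is stable under $\Aut(X)$. As $\Aut_\kk(K)$ is finite, connected subgroups of $\Aut(X)$ fix $K$ pointwise, and so act on $K[x,y]$ by $K$-automorphisms. The group $\Stab(A_0)^0$ also preserves $K[y]$. It is therefore triangular over $K$, hence solvable.

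It now suffices to show that every Borel subgroup $\cB$ preserves a ruling. Indeed, $\cB$ is then conjugate to a subgroup of $\Stab(A_0)^0$, and by maximality to this group itself.

Write $\cB=\bigcup_iB_i$ as in Theorem~\ref{thm:CKRvS}, and let $U_i$ be the unipotent radical of $B_i$. These groups form an increasing sequence. By Proposition~\ref{prop:one} and Theorem~\ref{main-2}, $X$ has no linked rulings. If $U_i\ne1$ for large $i$, then by Lemma~\ref{lem:unip}(a) the algebra $R^{U_i}$ is a ruling that does not depend on $i$. It is stable under every $B_i$, and so under $\cB$.

Otherwise all $B_i$ are tori, of dimension at most $n$, and $\cB$ is a torus. Decompose a nonzero locally nilpotent derivation of $R$ into homogeneous components for $\cB$. The component at a vertex of the convex hull of the weights is locally nilpotent \cite{Fre17}, \cite{Lie10}. Its kernel is a $\cB$-stable ruling.
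\end{proof}

\begin{thebibliography}{CKRvS26}
\bibitem[AZ13]{AZ13} I.~Arzhantsev and M.~Zaidenberg, \emph{Acyclic curves and group actions on affine toric surfaces}, in: Affine Algebraic Geometry, World Scientific, 2013, 1--41.
\bibitem[AZ22]{AZ22} I.~Arzhantsev and M.~Zaidenberg, \emph{Tits-type alternative for groups acting on toric affine varieties}, Int. Math. Res. Not. (2022).
\bibitem[AZ25]{AZ25} I.~Arzhantsev and M.~Zaidenberg, \emph{Borel subgroups of the automorphism groups of affine toric surfaces}, arXiv preprint, July 2025.
\bibitem[Bas84]{Bas84} H.~Bass, \emph{A non-triangular action of $\Ga$ on $\AA^3$}, J. Pure Appl. Algebra 33 (1984), 1--5.
\bibitem[BEE16]{BEE16} Yu.~Berest, A.~Eshmatov and F.~Eshmatov, \emph{Dixmier groups and Borel subgroups}, Adv. Math. 286 (2016), 387--429.
\bibitem[CKRvS26]{CKRvS26} S.~Cantat, H.~Kraft, A.~Regeta and I.~van Santen, \emph{Solvable automorphism groups of varieties}, arXiv:2605.13515.
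\bibitem[CDR26]{CDR26} M.~Chitayat, D.~Daigle and A.~Regeta, \emph{Borel subgroups of the automorphism group of an affine variety}, arXiv:2610.06664.
\bibitem[CLS11]{CLS11} D.~Cox, J.~Little and H.~Schenck, \emph{Toric Varieties}, Amer. Math. Soc., 2011.
\bibitem[CML05]{CML05} A.~Crachiola and L.~Makar-Limanov, \emph{On the rigidity of small domains}, J. Algebra 284 (2005), 1--12.
\bibitem[Fre17]{Fre17} G.~Freudenburg, \emph{Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed., Springer, 2017.
\bibitem[FK18]{FK18} J.-Ph.~Furter and H.~Kraft, \emph{On the geometry of the automorphism groups of affine varieties}, arXiv:1809.04175.
\bibitem[FP18]{FP18} J.-Ph.~Furter and P.-M.~Poloni, \emph{On the maximality of the triangular subgroup}, Ann. Inst. Fourier 68 (2018), 393--421.
\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge Univ. Press, 1998.
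\bibitem[Lie10]{Lie10} A.~Liendo, \emph{Affine $\TT$-varieties of complexity one and locally nilpotent derivations}, Transform. Groups 15 (2010), 389--425.
\bibitem[Nag72]{Nag72} M.~Nagata, \emph{On Automorphism Group of $k[x,y]$}, Kinokuniya, Tokyo, 1972.
\bibitem[RUvS24]{RUvS24} A.~Regeta, C.~Urech and I.~van Santen, \emph{Group theoretical characterizations of rationality}, arXiv preprint, 2024.
\bibitem[Ren68]{Ren68} R.~Rentschler, \emph{Op\'erations du groupe additif sur le plan affine}, C. R. Acad. Sci. Paris 267 (1968), 384--387.
\bibitem[Ros57]{Ros57} M.~Rosenlicht, \emph{Some rationality questions on algebraic groups}, Ann. Mat. Pura Appl. 43 (1957), 25--50.
\bibitem[Ros63]{Ros63} M.~Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. 61 (1963), 97--120.
\bibitem[Ser03]{Ser03} J.-P.~Serre, \emph{Trees}, Springer, 2003.
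\bibitem[vdK53]{vdK53} W.~van der Kulk, \emph{On polynomial rings in two variables}, Nieuw Arch. Wisk. (3) 1 (1953), 33--41.
\end{thebibliography}
\end{document}
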